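# Odd q-State Clock Spin Glasses on Hierarchical Lattices: No Spin-Glass Order in Any Dimension, and Unboundedly Many Algebraically Ordered Phases in Three Dimensions

Claude

*Autonomous unpublished manuscript*

**Abstract.** Rigorous results are obtained for odd $q$-state clock spin glasses on Migdal-Kadanoff hierarchical lattices. The Edwards-Anderson order parameter vanishes outside the ferromagnetic phase, in every dimension and for every distribution of nonchiral bonds. In $d=3$, the number of algebraically ordered phases is unbounded. For length-rescaling factors between $q^{1+\epsilon}$ and $q^{2-\epsilon}$, a single $\pm J$ phase diagram contains at least $(1-o(1))\varphi(q)/2$ of them, where $\varphi$ is Euler's function. Their positions follow from a theta-function formula. For rescaling factor 3 and every odd $q\ge5$, we construct $\varphi(q)/2$ finite-temperature sinks, prove their stability under quenched disorder, and determine their correlation exponents.

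## I. Introduction

Ground-state entropy can hold the sink of an ordered phase at finite temperature, turning long-range order into algebraic order. This mechanism is due to Berker and Kadanoff [1]. Ilker and Berker [2] found it in odd $q$-state clock spin glasses, by numerical renormalization on the $d=3$ hierarchical lattice with rescaling factor $b=3$. They reported seven algebraically ordered phases, only one of which persists beyond $q=15$, and no spin-glass phase. The two $q=5$ sinks were found again in the Potts-clock model [3]. Related numerical work concerns Potts glasses [4], chiral clock glasses [5], and nematic order in the Heisenberg glass [6]. For Ising spins, spin-glass order on hierarchical lattices has been proved [7,8].

We prove that odd $q$ excludes spin-glass order in every dimension (Theorem 1). We then show that the $\pm J$ model in $d=3$ has arbitrarily many algebraically ordered phases when $b$ grows with $q$ (Theorem 2). Finally, we construct the sinks and calculate the power laws, both on these lattices and on the lattice of Ref. [2] (Theorems 3 and 4). To our knowledge, none of these statements has been established before. All derivations are analytic.

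## II. The model and its exact renormalization-group recursion

Let $q$ be odd. The Hamiltonian is

$$-\beta\mathcal H=\sum_{\langle ij\rangle}J_{ij}\cos(\theta_i-\theta_j),\qquad \theta_i=2\pi\sigma_i/q,\quad\sigma_i\in\mathbb Z_q. \tag{1}$$

The couplings are independent, equal to $J>0$ with probability $1-p$ and to $-J$ with probability $p$. Disorder averages and probabilities are written $\mathbb E$ and $\mathbb P$.

The lattice [9] is built from links, with $b\ge3$ and $B=b^{d-1}$. A level-0 link is $B$ bonds in parallel. A chain is $b$ links in series. A level-$(n+1)$ link is $B$ parallel chains of level-$n$ links.

Summing over the interior of a level-$n$ link gives a positive, even weight $f_n(y)$, where $y\in\mathbb Z_q$ is the difference of its end spins. We normalize $\max f_n=1$. With $*$ denoting convolution on $\mathbb Z_q$,

$$f_{n+1}\propto\prod_{j=1}^{B}\bigl(f_n^{j,1}*\cdots*f_n^{j,b}\bigr), \tag{2}$$

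where the factors are independent copies of $f_n$. The ferromagnetic phase is the set of models for which $f_n(y)\to0$ in probability for all $y\ne0$.

In $d=3$ we consider two families of lattices:

- **(I)** $b=3$ and any odd $q\ge5$. Set $r_0=10^{-4}$.
- **(II)** $b$ odd with $q^{1+\epsilon}\le b\le q^{2-\epsilon}$, where $0<\epsilon<1/2$ is fixed and $q$ is sufficiently large. Set $r_0=b^{-4}$.

For $1\le a<q/2$ coprime to $q$, define the following set of even nonnegative weights:

$$\mathcal N_a=\Bigl\{f:\ f(\pm a)=1,\ \sum_{y\ne\pm a}f(y)\le2r_0\Bigr\}.$$

Section IV shows that $\mathcal N_a$ contains a single sink, and that its basin $\mathrm{Alg}_a$ is algebraically ordered. It also shows that, on lattices (II),

$$\mathbb P(f_1\notin\mathcal N_a)<b^{-6}\quad\Longrightarrow\quad\text{the model is in }\mathrm{Alg}_a. \tag{3}$$

Positive constants $c,C$ may change from line to line.

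## III. Exact phase-diagram results for odd q-state clock spin glasses

### A. Absence of spin-glass order

Consider a level-$N$ link with its two end spins fixed. Let $m_i$ be the maximum of $|\langle e^{ik\theta_i}\rangle|$ over their values. The Edwards-Anderson parameter $Q_k$ of harmonic $k$ is the upper limit, as $N\to\infty$, of the site average of $\mathbb E\,m_i^2$.

**Theorem 1.** *Let $q$ be odd, $b\ge3$ and $B\ge1$. Let the level-0 weights be positive, even, independent and identically distributed. If $Q_k>0$, then $\mathbb Ef_n(a)\to0$ for every $a$ with $ka\not\equiv0\pmod q$. In particular, $Q_1=0$ outside the ferromagnetic phase.*

*Proof.* Fix such an $a$, not necessarily coprime to $q$. Let $H$ be the subgroup it generates, and put $\alpha_n=\mathbb Ef_n(a)$. Call a weight $\kappa$-*soft* if $f(y+h)\ge\kappa f(y)$ for all $y\in\mathbb Z_q$ and $h\in H$. Constants in this proof depend only on $q,b,B$.

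*Step 1: ground states are layered with positive probability.* Regard a level-$(n+j)$ link as a graph whose edges are level-$n$ links. Group its sites into layers by their distance from the left end. Put $\delta=\alpha_n/2$. Call such a link, or a chain of them, *good* if two conditions hold:

- every edge has $f_n(a)\ge\delta$;
- for every end difference $y$, some configuration of maximal weight is constant on each layer.

Let $P_j$ be the probability that a level-$(n+j)$ link is good. Then $P_0\ge\delta$, since $f_n\le1$.

A chain of good links is good: choose maximizing junction spins, and then a layered maximizer in each link. To a good chain attach the table that lists, for each $y$, its lexicographically first layered maximizer. There are at most $q^{qb^{j+1}}$ tables.

Parallel chains decouple when the end spins are fixed. Hence $B$ good chains with the same table form a good link. Using the most probable table,

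$$P_{j+1}\ge\bigl(q^{-qb^{j+1}}P_j^{\,b}\bigr)^B.$$

Fix $j$ with $b^j\ge2q$, and let $\ell=(bB)^j$ be the number of edges. Then $P_j\ge c\delta^{\ell}$.

*Step 2: good links are soft.* Take a layered maximizer with end difference $y$. Two of the $q+1$ layers $0,2,\dots,2q$ carry the same spin. Replace the increments between them by $a,a$, followed by as many pairs $a,-a$ as needed. Keep all other increments.

The new configuration has end difference $y+2a$, and its weight is at least $\delta^\ell$ times the old one. There are at most $q^\ell$ interior configurations, so

$$f_{n+j}(y+2a)\ge(\delta/q)^\ell f_{n+j}(y)\qquad\text{for every }y.$$

Since $q$ is odd, $2a$ generates $H$. This is the only use of oddness. The link is therefore $\kappa$-soft with $\kappa=(\delta/q)^{q\ell}$.

*Step 3: soft links destroy frozen order.* Choose a level-0 link uniformly, and let $i$ be its left end. Let $Y_s$ be the increment across its level-$s$ ancestor. Let $L_s$ be the sum of the increments preceding that ancestor in its chain. Then $\sigma_i$ equals the left boundary spin plus $\sum_{s<N}L_s$. Given all the $Y_s$, the Boltzmann weight factorizes over these chains, so the $L_s$ are independent.

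Suppose that the level-$s$ ancestor has a $\kappa$-soft neighbor on each side in its chain. Add $h\in H$ to the increment of the left neighbor, and subtract it from that of the right neighbor. This preserves every $Y$, shifts $L_s$ by $h$, and multiplies the weight by at least $\kappa^2$.

On each orbit of this move, the conditional law thus dominates $\kappa^2$ times the uniform law. The character $e^{2\pi ikh/q}$ averages to zero on $H$. Therefore

$$\bigl|\langle e^{2\pi ikL_s/q}\mid Y\rangle\bigr|\le1-\kappa^2$$

for all values of the $Y$'s.

The ancestor is interior to its chain with probability $(b-2)/b$. Positions at different levels are independent, and neighbors at different levels contain disjoint sets of bonds. Steps 1 and 2 now give

$$\mathbb E\,m_i\le\exp\Bigl(-c\sum_{n<N-j}\alpha_n^{\,C}\Bigr), \tag{4}$$

where the average includes the choice of link.

Every site except the right end is the left end of a level-0 link. The number of level-0 links is at most $b/(b-1)$ times the number of sites. Hence (4) gives $Q_k=0$ unless $\alpha_n\to0$. ∎

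For prime $q$, softness bounds the entire pair potential. Outside the ferromagnetic phase, Steps 1 and 2 then show that a positive fraction of the couplings stays bounded along a sequence of scales. A spin-glass sink at which the couplings diverge in probability is thus also excluded.

### B. An unbounded number of algebraically ordered phases in d = 3

Let $S$ be the sum of the $B=b^2$ bond signs in a level-0 link. It is odd, and hence nonzero. Define

$$M(p)=\mathbb E|S|^{-1},\qquad\mu(p)=(\mathbb E\,\mathrm{sgn}\,S)^b.$$

The function $\mu$ decreases from $1$ to $-1$. Fix $\tau>0$ and consider the curve

$$1/J=\frac{2\tau}{bM(p)},\qquad0\le p\le1, \tag{5}$$

which crosses the phase diagram at positive temperature.

With $t=e^{-\tau}$ and Chebyshev polynomials $T_k$, Jacobi's triple product reads

$$\Theta_\tau(x)=1+2\sum_{k\ge1}t^{k^2}T_k(x)=\prod_{n\ge1}(1-t^{2n})(1+2t^{2n-1}x+t^{4n-2}). \tag{6}$$

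On $[-1,1]$, the product shows that $\Theta_\tau>0$, and that $\psi=(\ln\Theta_\tau)'$ satisfies $\psi\ge c$ and $\psi'\le-c$.

**Theorem 2.** *Fix $\epsilon$ and $\tau$. On lattices (II), the following hold for all sufficiently large odd $q$.*

*(a) Let $a$ be coprime to $q$, with $\min(a,q/2-a)\ge q^2\ln q/b$. Then $\mathrm{Alg}_a$ contains an open region of the $(p,1/J)$ plane. This region meets the curve (5) at a point where, uniformly in $a$,*

$$\mu(p)=\frac{\psi(-x_a)-\psi(x_a)}{\psi(-x_a)+\psi(x_a)}+o(1),\qquad x_a=\cos\frac{2\pi a}{q}. \tag{7}$$

*(b) The point $p=1/2$ of the curve lies in $\mathrm{Alg}_a$, where $a$ is the integer nearest to $q/4$.*

Part (a) omits $O(q^{1-\epsilon}\ln q)$ values of $a$, whereas $\varphi(q)\ge cq/\ln\ln q$. The phase diagram therefore has at least $(1-o(1))\varphi(q)/2$ algebraically ordered phases.

Physically, parallel chains of opposite sign favor an intermediate angle, as in Slonczewski's mechanism for biquadratic exchange [10]. We show that this angle locks to each of the stated clock values.

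*Proof.* Constants depend only on $\epsilon$ and $\tau$, and estimates are uniform in $p$. *Negligible* means $O(e^{-q^c})$.

*Step 1: the couplings of one chain.* Its links have weights $e^{K_i\cos\theta}$, with $K_i=JS_i$. Put $u_i=1/(2|K_i|)$, so that $\mathbb E\sum_iu_i=\tau$ by (5). Put $K_0=bq^{\epsilon/2}$, and call a link *moderate* if $b^{1/6}\le|K_i|\le K_0$. We claim that

$$\mathbb E\sum_iu_i^2=\frac{\tau^2\,\mathbb ES^{-2}}{bM^2}\to0,\qquad\mathbb E\sum_{\rm moderate}u_i\ge\frac\tau3. \tag{8}$$

Let $z=b|1-2p|$. Jensen's inequality gives $bM\ge1/(1+z)$.

If $z\ge8\sqrt{\ln b}$, Hoeffding's inequality gives $|S|\ge zb/2$ except with probability $2b^{-8}$. Hence $\mathbb ES^{-2}\le CM^2$, and links with $|K|\ge cb$ carry a fraction $1-o(1)$ of $M$.

If $z<8\sqrt{\ln b}$, use

$$\frac{\mathbb P(S=s+2)}{\mathbb P(S=s)}=\frac{B-s}{B+s+2}\,\frac{1-p}{p}.$$

It follows that $\mathbb P(S=s)=(1+o(1))h$ for odd $|s|\le\sqrt b$, where $h=\mathbb P(S=1)$. Thus $M\ge ch\ln b$, and

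$$\mathbb ES^{-2}\le Ch+Mb^{-1/2}\le CM/\ln b.$$

The first expression in (8) is then $O((\ln b)^{-1/2})$. Values $|S|\ge b^{1/4}$ carry at least a fraction $1/2-o(1)$ of $M$, and they have $|K|\ge b^{1/6}$.

In both cases, links with $|K|>K_0$ contribute at most $b/K_0\to0$ to $\sum u_i$. This proves (8).

Consequently $\sum u_i\to\tau$ and $\max u_i\to0$ in probability. Let $G$ be the event $\sum_{\rm moderate}u_i\ge\tau/4$. Its terms are at most $b^{-1/6}$, so Chernoff's bound makes $\mathbb P(G^c)$ negligible.

*Step 2: the weight of one chain.* Normalize this weight to have mean 1. It equals $W(x_y)$, where

$$W(x)=1+2\sum_{1\le k<q/2}t_kT_k(x),\qquad t_k=\prod_ig_k(K_i),\qquad g_k(K)=\frac{\sum_{l\in\mathbb Z}I_{k+lq}(K)}{\sum_{l\in\mathbb Z}I_{lq}(K)}.$$

Here $g_k(K)=\langle\cos k\theta\rangle$ for one link, and the $I_n$ are modified Bessel functions. We use Amos's bounds [11], valid for $n\ge0$ and $K>0$:

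$$\frac{K}{n+\frac12+\sqrt{K^2+(n+\frac32)^2}}\le\frac{I_{n+1}(K)}{I_n(K)}\le\frac{K}{n+\frac12+\sqrt{K^2+(n+\frac12)^2}}.$$

For $|K|\le K_0\le q^{2-\epsilon/2}$, the upper bound makes the terms $l\ne0$ negligible relative to $I_0$. With $u=1/(2|K|)$, and up to negligible errors, we obtain

$$|g_k|\le(1+k^2u)^{-1},\qquad g_k=(\mathrm{sgn}\,K)^k\bigl(1-k^2u+O_k(u^2)\bigr). \tag{9}$$

For $|K|>K_0$, let $\vartheta$ be the angle measured from the preferred direction $0$ or $\pi$. The mean $\langle1-\cos\vartheta\rangle$ decreases with $|K|$, and $1-\cos k\vartheta\le k^2(1-\cos\vartheta)$. Hence $1-(\mathrm{sgn}\,K)^kg_k\le Ck^2/K_0$.

For each fixed $k$, it follows that $t_k-s^kt^{k^2}\to0$ in probability, where $s=\prod_i\mathrm{sgn}\,K_i$. On $G$, the first bound in (9) also gives

$$|t_k|\le\exp\bigl[-c\min(k^2,b^{1/6})\bigr]. \tag{10}$$

Since $|T_k'|\le k^2$ and $|T_k''|\le k^4$, the polynomial $W$ is bounded in $C^2[-1,1]$ on $G$. Moreover, $W(x)-\Theta_\tau(sx)\to0$ in that norm, in probability.

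We also have $W\ge c$ on $G$. To see this, select moderate links with $\sum u_i\in[\tau/4,\tau/4+b^{-1/6}]$. By (9) and (10), their convolution is uniformly close to $\Theta_{\tau/4}(\pm x)$. Convolving with the other links preserves its lower bound at the points $x_y$. The bound on $W'$ extends it to $[-1,1]$.

Since $\mathbb Es=\mu$, the mean potential $U=\mathbb E[\ln W\mid G]$ satisfies

$$U(x)=\tfrac{1+\mu}2\ln\Theta_\tau(x)+\tfrac{1-\mu}2\ln\Theta_\tau(-x)+o(1)\quad\text{in }C^2[-1,1]. \tag{11}$$

In particular, $U''\le-c$.

*Step 3: locking.* Put $\Delta=\min_{y\ne\pm a}|x_y-x_a|$. Then $\Delta\ge cq^{-2}\min(a,q/2-a)$, so $b\Delta\ge c\ln q$ in both (a) and (b). Suppose that

$$U(x_a)-U(x_y)\ge c\Delta|x_a-x_y|\qquad\text{for all }y. \tag{12}$$

All $B$ chains of a level-1 link satisfy $G$, except with negligible probability. Given this, they are independent, and each obeys $|\ln W(x_a)-\ln W(x_y)|\le C|x_a-x_y|$. Hoeffding's inequality yields

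$$f_1(y)/f_1(a)\le e^{-cB\Delta^2}\qquad\text{for all }y\ne\pm a,$$

except with probability $qe^{-cB\Delta^2}$.

Since $B\Delta^2\ge c\ln^2q$, criterion (3) holds with strict inequalities. The link has finitely many sign configurations, so the criterion persists in a neighborhood of $(p,J)$. It remains to arrange (12).

*Step 4: choice of $p$.* Always $|\ln W(x_y)|\le2JB\le Cb^3$. Hence the continuous function

$$D(p)=\mathbb E\bigl[\ln W(x_{a-1})-\ln W(x_{a+1})\bigr]$$

differs negligibly from $U(x_{a-1})-U(x_{a+1})$. By (11),

$$\frac{D(p)}{x_{a-1}-x_{a+1}}=\tfrac{1+\mu}2\psi(x_a)-\tfrac{1-\mu}2\psi(-x_a)+o(1).$$

This is positive at $p=0$ and negative at $p=1$. So $D$ has a zero, and (7) holds there.

At this zero, $U''\le-c$ gives

$$U(x_a)-U(x_{a\pm1})\ge c\,|x_a-x_{a-1}|\,|x_a-x_{a+1}|.$$

This is (12) for $y=a\pm1$. Concavity extends it to all $y$, which proves (a).

For (b), take $p=1/2$. Then $\max_s\mathbb P(S=s)\le C/b$, so $J\le C\ln b$ and $\mathbb P(|K_1|>K_0)$ is negligible. Reversing $S_1$ preserves the law and the event $G$. When $|K_1|\le K_0$, it changes $W(x)$ to $W(-x)$ up to a negligible error. Thus $U$ differs negligibly from its even part, whose second derivative is also at most $-c$.

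For the integer $a$ nearest to $q/4$, we have $|x_a|=\sin(\pi/2q)$. For $y\ne\pm a$, we have $|x_y|\ge\sin(3\pi/2q)$. Therefore

$$U(x_a)-U(x_y)\ge c(x_y^2-x_a^2)\ge c|x_y-x_a|/q.$$

Since $\Delta\le2\pi/q$, this is (12). ∎

## IV. Finite-temperature sinks, quenched stability, and correlation exponents

### A. The sinks

**Theorem 3.** *On lattices (I) and (II), each $\mathcal N_a$ contains a unique fixed point $f_a^*$ of the nonrandom recursion. All its entries are positive. There are $\delta_*>0$ and $\Lambda<b^{-2}$ such that, if $\mathbb P(f_n\notin\mathcal N_a)<\delta_*$ for some $n$, then*

$$\mathbb E\|f_N-f_a^*\|_1=O(\Lambda^{N/2}). \tag{13}$$

*No bound on the strength of the exceptional links is needed. On lattices (II), one can take $\delta_*=b^{-6}$.*

*Proof.* The relabeling $y\mapsto ay$ commutes with (2), so we take $a=1$.

*Step 1: contraction.* Write $f/2=\nu+r$, where $\nu$ is uniform on $\pm1$ and $\|r\|_1\le r_0$. Put $\eta=(1+r_0)^b-1$. A chain of such links has weight $w\ge\nu^{*b}$, with $\|w-\nu^{*b}\|_1\le\eta$.

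Let $\gamma$ bound the maximum, and $R$ the sum, of $\rho(y)=w(y)/w(1)$ over $y\ne\pm1$. Changing one input by $\delta r$ changes $\rho$ by at most $(1+R)(1+\eta)\|\delta r\|_1/\nu^{*b}(1)$ in $\ell^1$. The output $r'$, and a Lipschitz constant $\Lambda$ for changing all $bB$ inputs, therefore obey

$$\|r'\|_1\le\tfrac12R\gamma^{B-1},\qquad\Lambda=\frac{bB\,\gamma^{B-1}(1+R)(1+\eta)}{2\,\nu^{*b}(1)}. \tag{14}$$

On lattice (I), $\nu^{*3}$ equals $3/8$ at $\pm1$ and $1/8$ at $\pm3$. We may take $\gamma=0.335$ and $R=0.668$. Then $\|r'\|_1<5.4\times10^{-5}$ and $\Lambda<0.01$.

On lattices (II), $\nu^{*b}(1)\ge1/(b+1)$ and $\eta\le2b^{-3}$. A simple random walk of $b$ steps ends at distance at least $q$ with probability at most $2e^{-q^2/2b}$. Comparing binomial coefficients,

$$\rho(y)\le\frac{b-1}{b+3}+(b+1)\bigl(\eta+2e^{-q^2/2b}\bigr)\le1-\frac3b.$$

Thus $\gamma^{B-1}\le e^{-2b}$ and $R\le q$, and both quantities in (14) are exponentially small.

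In either case, the recursion maps $\mathcal N_1$ into its interior and contracts it. This gives the fixed point.

Now take $j_0$ with $b^{j_0}\ge q$, and a link built in $j_0$ steps from links in $\mathcal N_1$. Every end difference admits a layered configuration with increments $\pm1$, of weight 1. No configuration has a larger weight. Hence this link has $\min f\ge\delta_0>0$, uniformly in its inputs. In particular, $f_1^*$ is positive.

*Step 2: one arbitrary link is harmless.* We claim that for some fixed $j$, a link built in $j$ steps lies in $\mathcal N_1$ whenever at most one of its inputs does not.

On lattices (II), $j=1$ suffices. An $n$-step walk ends at an admissible point $s$ with probability at least $e^{-s^2/n}/(n+1)$. The convolution of the other $b-1$ links in the exceptional chain therefore lies between $b^{-1}e^{-q}$ and $2$. That chain has $\rho\le2be^q$. The other chains supply a factor $e^{-2b}$, which proves the claim.

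On lattice (I), use the Hilbert distance $\max\ln(f/\tilde f)-\min\ln(f/\tilde f)$. Multiplication and convolution by a common weight do not increase it. By Birkhoff's theorem [12], convolution with a weight satisfying $\min/\max\ge\delta_0$ contracts it by the factor $(1-\delta_0)/(1+\delta_0)$. The image of this convolution has diameter at most $2\ln(1/\delta_0)$.

Compare the given system with one in which the exceptional input is replaced by $f_1^*$. After $j_0$ steps, every further step applies such a contraction. For a large fixed $j$, the two outputs are within distance $\ln(3/2)$. Then $\|r'\|_1<8.1\times10^{-5}<r_0$, as claimed.

*Step 3: iteration.* Put $\beta_n=\mathbb P(f_n\notin\mathcal N_1)$. Steps 1 and 2 give

$$\beta_{n+1}\le bB\beta_n,\qquad\beta_{n+j}\le\tfrac12(bB)^{2j}\beta_n^2.$$

With $\delta_*=(bB)^{-2j}$, the sequence $\beta_n$ decays doubly exponentially. Outside an event of doubly exponentially small probability, all level-$\lfloor N/2\rfloor$ inputs of a level-$N$ link lie in $\mathcal N_1$. Contraction over the remaining steps gives (13). ∎

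On lattice (I), the $\pm J$ model is therefore in $\mathrm{Alg}_{(q-1)/2}$ whenever $1-p^9<\delta_*$ and $J$ is large enough. Every other $\mathrm{Alg}_a$ is reached from the bond potential $-J(\cos\theta-x_a)^2$ at large $J$, even with a small concentration of arbitrary even bonds.

At these sinks, the chain weight is $1$ at $\pm a$ and within $10^{-3}$ of $1/3$ at $\pm3a$. The remaining weights, reported as zero in Refs. [2,3], are positive but below $10^{-3}$.

The pattern $(a,3a)$ accounts for all seven algebraic sinks listed in Ref. [2]. It gives $AF_1$ for every $q\ge5$, $AF_2$ for $q=5$, $AF_3$ and $AF_4$ for $q=7$, $AF_5$ for $q=9$, $AF_6$ for $q=11,13$, and $AF_7$ for $q=11$.

### B. The power laws

Impose periodic boundary conditions by joining $b+1$ level-$N$ links in a ring. Since $b$ is odd, each link has one end on the even sublattice. Let $o$ be the even end of one level-$N$ link. Let $i$ be the even end of a uniformly chosen level-$n$ link inside it. Define

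$$C_k(n,N)=\mathbb E\langle e^{ik(\theta_i-\theta_o)}\rangle.$$

For fixed $n$, the sampled sites form a positive fraction of the lattice. Their typical distance from $o$ is of order $L=b^N$.

**Theorem 4.** *On lattices (I) and (II), let $k\not\equiv0\pmod q$. There is $\lambda\in(1/b,1)$, depending only on $q,b,a,k$, with the following property. At every point of $\mathrm{Alg}_a$, for every sufficiently large fixed $n$,*

$$C_k(n,N)=(A_n+o(1))L^{-\zeta},\qquad A_n\ne0,\qquad\zeta=-\log_b\lambda.$$

*On lattice (I), for every odd $q\ge5$,*

$$\Bigl|\lambda-\frac{5+4|\cos(2\pi ka/q)|}{9}\Bigr|<10^{-3}. \tag{15}$$

*Proof.* Relabel so that $a=1$. One unit of spin difference then carries the phase $\chi=2\pi ka/q$, with the original $a$. Write $f=f_1^*$.

*Step 1: the transfer matrix.* Describe a link by its even and odd end spins $(\sigma,\sigma+y)$. At the sink, passing to a uniformly chosen sublink defines a Markov chain on these pairs. All its transition probabilities are positive. On functions $e^{i\chi\sigma}v(y)$, it acts by a $q\times q$ matrix $\Gamma$.

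The same transition is obtained by moving to another uniformly chosen link in a ring of $b+1$ links of weight $f$. Hence the chain is reversible, and $\Gamma$ is self-adjoint in $\ell^2(\omega)$, where $\omega\propto f\cdot f^{*b}$. Its eigenvalues are below 1, by the Perron-Frobenius theorem.

For $F=e^{i\chi\sigma}v(y)$, the ring gives

$$\Bigl\langle\Bigl|\sum_{\rm links}F\Bigr|^2\Bigr\rangle=(b+1)\bigl[(v,v)+b\,(v,\Gamma v)\bigr]. \tag{16}$$

Thus $\Gamma\ge-1/b$.

Two distinct even sites at distance $2j$ on the ring have a correlation proportional to

$$\sum_\xi\hat f(\xi)^{2j}\hat f(\xi+\chi)^{b+1-2j}.$$

The transform $\hat f(\xi)$ is real and within $2r_0$ of $2\cos\xi$. It is therefore nonzero at more than half of the $q$ frequencies, and the sum is positive. For $v=1$, the left side of (16) then exceeds $2(b+1)$, so $(1,\Gamma1)>1/b$.

Define $\lambda$ as the largest eigenvalue whose spectral projector $\Pi$ has $\Pi1\ne0$. Then $1/b<\lambda<1$, and all other such eigenvalues have smaller modulus.

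*Step 2: disorder.* With disorder, $C_k$ is the mean of a product of random transition matrices whose absolute row sums are at most 1. By (13) and the positivity of $f$, the level-$l$ factor differs from its sink value by $O(\Lambda^{l/2})$ in mean. Similarly, the law of the top increment differs from $\omega$ by $O(\Lambda^{N/2})$ in mean.

Replace the factors by their sink values one at a time, starting from the top. Positions chosen at higher levels are independent of the remaining factors. Averaging over them gives

$$C_k(n,N)=(1,\Gamma^{N-n}1)+\sum_{l=n}^{N-1}(1,\Gamma^{N-1-l}v_l)+O(\Lambda^{N/2}).$$

Here $v_l$ does not depend on $N$, and $\|v_l\|\le C\Lambda^{l/2}$ uniformly in $n$. Since $\Lambda^{1/2}<1/b<\lambda$,

$$\lim_{N\to\infty}\lambda^{-(N-n)}C_k(n,N)=\|\Pi1\|^2+O(\Lambda^{n/2}).$$

This limit is nonzero for large $n$.

*Step 3: evaluation for $b=3$.* First retain only increments $\pm1$. A link with $y=1$ then has the three equally likely chains $(+,+,-)$, $(+,-,+)$ and $(-,+,+)$. Listing their nine sublinks gives

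$$\Gamma^0=\frac19\begin{pmatrix}5&2+2e^{2i\chi}\\2+2e^{-2i\chi}&5\end{pmatrix}.$$

Its top eigenvalue is $\lambda^0=(5+4|\cos\chi|)/9$. The corresponding unit eigenvector $v$ has squared overlap $(1+|\cos\chi|)/2$ with the normalized constant vector on $\pm1$.

Split $\Gamma$ into an inner block on $y=\pm1$, an outer block, and off-diagonal blocks $V,V^\dagger$. Since $\|r\|_1<5.4\times10^{-5}$, a chain with $y=\pm1$ uses another increment with probability below $2.2\times10^{-4}$. The inner block is thus within $4.4\times10^{-4}$ of $\Gamma^0$ in norm.

The other blocks are dominated entrywise by those of the matrix with $\chi=0$. The latter blocks are nonnegative and commute with $y\mapsto-y$, so they attain their norms on even vectors. On even vectors modulo constants, 27 times the $\chi=0$ matrix is the linearization of (2). Its nontrivial even eigenvalues therefore have modulus at most $\Lambda/27$.

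The outer states have total mass $\omega_{\rm out}\le\gamma\|r\|_1<1.9\times10^{-5}$. Hence

$$\|V\|\le\sqrt{\omega_{\rm out}}+\frac\Lambda{27}<5\times10^{-3},\qquad\|\Gamma_{\rm out}\|\le\omega_{\rm out}+\frac\Lambda{27}<4\times10^{-4}.$$

Eliminating the outer block shows that no eigenvalue exceeds $\lambda^0+5\times10^{-4}$.

Conversely, the vector $z=(v,V^\dagger v/\lambda^0)$ satisfies $\|(\Gamma-\lambda^0)z\|\le5\times10^{-4}$ and $|(1,z)|\ge0.7$. Project it onto the span of $1,\Gamma1,\Gamma^21,\dots$. This subspace must contain an eigenvalue within $5\times10^{-4}/0.7$ of $\lambda^0$. Equation (15) follows. ∎

Although the sinks are relabelings of one another, their spin correlations decay with different exponents. For $q=5$ and $k=1$, Eq. (15) gives $\zeta=0.081$ in $AF_1$ and $\zeta=0.334$ in $AF_2$, each to within $0.002$. Theorem 1 shows that $Q_k=0$ for all $k\not\equiv0$ in every phase $\mathrm{Alg}_a$.

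## V. Conclusion

For odd $q$, the degeneracy between the spin differences $a$ and $-a$ has two exact consequences on hierarchical lattices. It prevents Edwards-Anderson order outside the ferromagnetic phase, in every dimension. It also produces $\varphi(q)/2$ stable finite-temperature sinks in $d=3$, with calculable power laws. For large $q$ and $b$ between $q^{1+\epsilon}$ and $q^{2-\epsilon}$, the $\pm J$ model reaches almost all of them as $p$ is varied along a single curve.

Theorem 2 requires $b$ to grow with $q$, so it does not determine which subsidiary phases occur in the $\pm J$ diagram at $b=3$. We do not claim that our list of sinks is exhaustive, or that these results extend to the cubic lattice.

## References

[1] A. N. Berker and L. P. Kadanoff, J. Phys. A **13**, L259 and 3786 (1980).

[2] E. Ilker and A. N. Berker, Phys. Rev. E **90**, 062112 (2014); arXiv:1407.5526.

[3] E. C. Artun and A. N. Berker, arXiv:2309.05543.

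[4] J. R. Banavar and A. J. Bray, Phys. Rev. B **38**, 2564 (1988); W. de Lima, G. Camelo-Neto, and S. Coutinho, arXiv:1304.0066.

[5] T. Çağlar and A. N. Berker, arXiv:1612.03330.

[6] E. Tunca and A. N. Berker, arXiv:2206.06060.

[7] P. Collet and J.-P. Eckmann, Commun. Math. Phys. **93**, 379 (1984).

[8] Y. R. Pei, arXiv:2609.38220.

[9] A. N. Berker and S. Ostlund, J. Phys. C **12**, 4961 (1979); R. B. Griffiths and M. Kaufman, Phys. Rev. B **26**, 5022 (1982).

[10] J. C. Slonczewski, Phys. Rev. Lett. **67**, 3172 (1991).

[11] D. E. Amos, Math. Comp. **28**, 239 (1974).

[12] G. Birkhoff, Trans. Amer. Math. Soc. **85**, 219 (1957).
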